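\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tor}{{\rm Tor}}

\begin{document}

\title{\textbf{Kauffman bracket skein modules of small knot exteriors have no cyclotomic torsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset S^3$ be a knot whose $\SL$-character variety is one-dimensional in every characteristic. This includes every small knot, i.e.\ every knot whose exterior $E_K$ has no closed essential surface. We prove that each $q^n-1$ acts injectively on the Kauffman bracket skein module $\Sk(E_K)$ over $\mathbb{Z}[q^{\pm\frac12}]$, and bijectively on its torsion submodule. For small $K$, we also prove that $\Sk(E_K)$ is projective over the polynomial ring in the meridian modulo any product of cyclotomic polynomials, and is free as soon as it is finitely generated. For knots, this settles the torsion conjecture for manifolds without closed essential surfaces, up to torsion on which all the $q^n-1$ are invertible.
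\end{abstract}

\section{Introduction}

Put $R=\mathbb{Z}[q^{\pm\frac12}]$. The {\it Kauffman bracket skein module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the $R$-module spanned by the isotopy classes of framed links in $M$, the empty one included, subject to
$$L_\times=q^{\frac12}L_0+q^{-\frac12}L_\infty,\qquad L\sqcup\bigcirc=-(q+q^{-1})L.$$
For an $R$-algebra $k$, write $\Sk(M;k)=\Sk(M)\otimes_Rk$.

Let $K\subset S^3$ be a knot with exterior $E_K$. Its meridian $t$ makes $\Sk(E_K)$ an $R[t]$-module. For an algebraically closed field $k$, let $\cX_k(K)$ be the variety of characters of representations $\pi_1(E_K)\to\SL(k)$, and let $\mathsf{t}$ be the trace of the meridian. At $q^{\frac12}=-1$, the module $\Sk(E_K;\mathbb{C})$ is the coordinate ring of the character scheme \cite{PS00}.

Essential spheres and tori have long been known as sources of torsion \cite{Pr99}. Chen \cite{Ch23} found an element $e\ne0$ with $(q^2-1)e=0$ for hyperbolic $4$-strand Montesinos knots, and detected it on a two-dimensional family of characters. Belletti and Detcherry \cite{BD24} derived torsion from large character varieties in many other cases. All these manifolds contain closed essential surfaces, and the expected answer to the following question is affirmative.

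\begin{prob}[see 1.92 (E) in \cite{Ki97} and Conjecture 1.1 in \cite{BD24}]\label{prob}
If every closed incompressible surface in a compact oriented $3$-manifold $M$ is parallel to the boundary, must $\Sk(M)$ be torsion-free?
\end{prob}

Call $K$ {\it small} if $E_K$ satisfies this hypothesis. The answer is known for two-bridge knots \cite{Le06} and torus knots \cite{Ma10}, where explicit bases were found. Our results need no basis, and hold over the integers.

\begin{thm}\label{thm:main}
Suppose $\dim\cX_k(K)\le1$ for every algebraically closed field $k$. Then for every $n\ge1$, multiplication by $q^n-1$ is injective on $\Sk(E_K)$, and bijective on its $R$-torsion submodule.
\end{thm}

\begin{thm}\label{thm:small}
Let $K$ be small. Then Theorem \ref{thm:main} applies to $K$, and there is an integer $d$ with the following properties.

{\rm(i)} If $f$ is any product of polynomials $q^n-1$, then $\Sk(E_K)/f\Sk(E_K)$ is a projective module of rank $d$ over $R[t]/(f)$.

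{\rm(ii)} If $\Sk(E_K)$ is finitely generated over $R[t]$, then it is free of rank $d$.
\end{thm}

The torsion elements of \cite{Ch23,BD24} are killed by cyclotomic polynomials, so nothing of their kind exists for a small knot. Nor can a torsion element of a small knot exterior be detected by specializing $q$ to a root of unity. For example, Montesinos knots with three strands are small \cite{Oe84}, so four strands is the first case in which Chen's phenomenon can occur.

These theorems fall short of a full answer to Problem \ref{prob} for knots. They leave open the possibility of torsion on which every $q^n-1$ is invertible. Finite generation over $R[t]$ would exclude it, but we do not prove finite generation.

Among earlier general results, the closest concern closed manifolds in characteristic zero. Detcherry, Kalfagianni and Sikora \cite{DKS} exclude $(q^{\frac12}+1)$-torsion when the skein module is tame and the character scheme is reduced. Localizations at isolated non-central characters were computed by Kitaeff (see \cite[Theorem 3.4]{De26}), and Detcherry \cite{De26} obtained dimension bounds by reducing them modulo large primes. Like these works, we use the Chebyshev--Frobenius center \cite{BW16,BL22} and an Azumaya property \cite{FKL,GaJS}. We prove the latter in the form we need, for all orders and characteristics. Our complex is a version of the tensor product in \cite{GuJS}. The main new steps are the determination of all its first syzygies and the treatment of reducible characters. At those characters the representation scheme may have excess components, and we use a weight estimate on local cohomology of the type familiar from \cite{VdB}.

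In Section 2 we present $\Sk(E_K)$ using a bridge sphere, exhibit two families of syzygies, and deduce Theorem \ref{thm:main} from the assertion that there are no others at a root of unity (Lemma \ref{lem:key}). In Section 3 we prove that assertion one character at a time, and then prove Theorem \ref{thm:small}.

We write $\mathbf{e}$ for the identity matrix and $T_N$ for the Chebyshev polynomial with $T_N(m+m^{-1})=m^N+m^{-N}$. Complexes are graded homologically.

\section{Skein calculations}

\subsection{Set up}

Let $D_r$ be a disk with $r$ holes and a marked point on its outer boundary, and let $\cA_r$ be its stated skein algebra \cite{Le18}. The definition involves $q^{\frac14}$. Adjoining $q^{\frac14}$ is a free extension of $R$, which preserves and reflects injectivity, surjectivity and projectivity, so we make it tacitly.

By a {\it $G$-module} we mean a comodule over $\mathcal{O}_q(\SL)$ with weights in the root lattice, which we identify with $\mathbb{Z}$. Thus the generators $\mathsf{E},\mathsf{F}$ of the quantum group shift weights by $\pm1$, and $\mathsf{K}$ acts on weight $\lambda$ by $q^{2\lambda}$. The invariants of $F$ are denoted by $F^G$. We use the following facts; see \cite[Section 4]{CL22}, \cite[Theorem 4.10]{KM22}, \cite{LY22} and \cite{Maj95}.

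\smallskip
(A1) $\cA_r$ is an algebra in the braided category of $G$-modules. It is filtered by the number of endpoints. The $j$-th quotient is a direct sum of copies of $\nabla(2j)$, the degree $2j$ part of the quantum plane, and the zeroth term is $\Sk(D_r\times[0,1])$. Hence $\cA_r^G=\Sk(D_r\times[0,1])$, also after base change to any domain. The loops $t_1,\ldots,t_r$ around the holes are central.

(A2) $B:=\cA_1$ is Majid's transmutation of $\mathcal{O}_q(\SL)$, a Hopf algebra in this category with the same underlying coalgebra. The algebra $\cA_r$ is the braided tensor product $B^{\otimes r}$. Each simple arc $\gamma$ based at the marked point gives an equivariant algebra map $\iota_\gamma:B\to\cA_r$. The counit $\varepsilon$ comes from filling the hole, and the coproduct $\Delta$ from the arc enclosing both holes of $D_2$. The algebra $B$ is generated by the central loop $t$ and elements $a,b,c$ of weights $0,\pm1,\mp1$, with relations
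\begin{equation}\label{eq:B}
ba=q^2ab,\quad ac=q^2ca,\quad q^2cb=g(a),\quad q^2bc=g(q^2a),
\end{equation}
where $g(a)=-q^{-2}a^2-q^{-1}ta-1$. These four generators span a $G$-submodule, and $\varepsilon(a)=1$, $\varepsilon(b)=\varepsilon(c)=0$, $\varepsilon(t)=-q-q^{-1}$.

(A3) If $\partial$ is the arc parallel to the outer boundary, then $\iota_\partial(a)y=q^{\pm2\lambda}y\,\iota_\partial(a)$ for every $y\in\cA_r$ of weight $\lambda$, with a sign independent of $y$.

\subsection{A presentation and two families of syzygies}

Put $K$ in $n$-bridge position with $n\ge2$. Then $E_K$ is obtained from $D_{2n}\times[0,1]$ by attaching $n$ $2$-handles on top, $n$ $2$-handles at the bottom, and a ball. Each attaching curve encloses two holes. Let $\cA=\cA_{2n}$. Number the holes so that the upper curves enclose the pairs $(2j-1,2j)$. The lower curves have the same form after a homeomorphism of $D_{2n}$.

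The upper curves, made into based arcs, give a subalgebra $\cB=\Delta(B)^{\otimes n}\cong B^{\otimes n}$ of $\cA$. Let $I$ be its augmentation ideal, and let $J_+=I\cA$. The lower curves similarly give a left ideal $J_-$. Put
$$X=\cA/J_-.$$
Since $B$ has an antipode, the maps $y\otimes y'\mapsto\Delta(y)(1\otimes y')$ and $y\otimes y'\mapsto(y\otimes1)\Delta(y')$ are bijective. Hence $\cA$ is free over $\cB$, and each of $\cA/J_+$ and $X$ is free of rank one over a copy of $\cA_n$. In particular $X$ is the stated skein module of the lower handlebody $H$, and $X^G=\Sk(H)$.

Let $P$ be the normalized bar complex computing $\Tor^{\cB}(R,X)$:
$$P_i=I^{\otimes i}\otimes X,\qquad \delta(y\otimes x)=yx\quad\text{on }P_1.$$
As a $G$-module, $P_i$ is a direct summand of $\cA_{n(i+1)}$. By (A1), $P_i^G$ is a projective $R$-module whose formation commutes with base change to a domain. Let $P'\subset P$ be the bar complex of the subalgebra $\cB'$ formed by the first $n-1$ factors of $\cB$, and let $I'=I\cap\cB'$.

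The arc $\partial$ is the product of the upper arcs, and also of the lower arcs. So $I_\partial:=\iota_\partial(\ker\varepsilon)$ lies in $I\cap J_-$.

Next orient $K$, and let $z=\sum_i\pm t_i$, where the sign is the direction of $K$ at the $i$-th hole. The loops $t_{2j-1}$ and $t_{2j}$ differ by a handle slide and have opposite signs in $z$. Thus $z$ is the image of an element $\tilde z\in(I\otimes\cA)^G$ under multiplication. Likewise $z\in J_-$. Since $z$ is central, $zX=0$. Define an equivariant map
$$\sigma:W=(I_\partial\otimes X)\oplus X\longrightarrow P_1$$
to be the inclusion on the first summand and $x\mapsto\tilde zx$ on the second.

\begin{lem}\label{lem:pres}
{\rm(i)} $H_0(P^G)=\Sk(E_K)$.

{\rm(ii)} $\delta\sigma$ vanishes on $W^G$.

{\rm(iii)} $P_1^G=(P'_1)^G+\sigma(W^G)+\delta(P_2^G)$.
\end{lem}

\begin{proof}
(i) By (A1), $(\cB\otimes X)^G$ is spanned by diagrams in which a tangle lying along the upper arcs is joined to a tangle in $H$. The map $y\otimes x\mapsto yx-\varepsilon(y)x$ compares the resulting link with the link obtained by pushing the first tangle across the upper $2$-handles. These two links are isotopic in $E_K$. Every handle slide arises in this way, and handle slides generate the kernel of $\Sk(H)\to\Sk(E_K)$ by \cite[Proposition 2.2]{Pr99}.

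(ii) On $(I_\partial\otimes X)^G$, the map $\delta$ compares in the same way two links that differ by slides over $\partial$. They are isotopic in $H$, because $\partial$ bounds a disk in $\partial H$. On the second summand, $\delta(\tilde zx)=zx=0$.

(iii) Using the antipode again, multiplication $\cB'\otimes\iota_\partial(B)\to\cB$ is bijective. So $I=I'\oplus(I'\otimes I_\partial)\oplus I_\partial$ equivariantly. For $y'\in I'$ and $y\in I_\partial$, the elements $y'y\otimes x$ and $y'\otimes yx$ differ by the boundary of $y'\otimes y\otimes x$.
\end{proof}

The following lemma is proved in Section 3.

\begin{lem}\label{lem:key}
Let $k$ be an algebraically closed field in which $q$ is a root of unity, and suppose $\dim\cX_k(K)\le1$.

{\rm(i)} $H_1(P^G\otimes k)$ is spanned by $\sigma(W^G)$.

{\rm(ii)} If $\mathsf{t}:\cX_k(K)\to k$ has finite fibers, then $\Sk(E_K;k)$ is torsion-free over $k[t]$.
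\end{lem}

\subsection{Basic formulas at roots of unity}\label{sec:frob}

Change the base to a field or a ring of cyclotomic integers $O$, in which $q^2$ has finite order $N$. Put $\phi(t)=q^NT_N(-t)$.

We recall the Frobenius center \cite{BW16,BL22,Do98}. The $N$-th powers of the four generators of $\mathcal{O}_q(\SL)$ form a matrix $\mathbf{x}$ with $\Delta(\mathbf{x})=\mathbf{x}\otimes\mathbf{x}$ and $\varepsilon(\mathbf{x})=\mathbf{e}$. Read in $B$, one diagonal entry of $\mathbf{x}$ is $a^N$, the off-diagonal entries are unit multiples of $b^N,c^N$, and
$$\tr(\mathbf{x})=\phi(t).$$
By (\ref{eq:B}) these entries are central. They generate a Hopf subalgebra isomorphic to $O[\SL]$. It is a $G$-submodule on which $G$ acts through the Frobenius quotient $\PGL$ by conjugation, and it braids trivially with all $G$-modules. The sign of $q^N$ plays no role, since the weights lie in the root lattice.

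Thus $O[\SL^r]$ is a central subalgebra of $\cA_r$. For any simple arc $\gamma$, the matrix $\iota_\gamma(\mathbf{x})$ is the holonomy of $\gamma$. Indeed, a half twist carries one standard arc to the next and fixes their product, so it acts on these matrices by the usual formula. In particular, $T_N$ of a simple closed curve is its trace, up to sign.

Let $Z=O[{\rm Hom}(\pi_1(H),\SL)]$. It acts on $X$, hence on $P$ and $W$, and it commutes with $\delta$ and $\sigma$. Let $r_1,\ldots,r_n\in\pi_1(H)$ be the upper arcs.

\begin{lem}\label{lem:finite}
For $i=0,1$, the $Z^G$-module $H_i(P^G\otimes O)$ is finitely generated. It is killed by the functions $\tr(wr_j)-\tr(w)$, $w\in\pi_1(H)$.
\end{lem}

\begin{proof}
The skein algebra of a surface is spanned by ordered monomials in finitely many simple closed curves \cite{AF17}. So $\cA_r^G$ is a finitely generated module over $O[\SL^r]^G$, which is a finitely generated $O$-algebra \cite{Se77}.

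Let $Z_\cB$ be the Frobenius center of $\cB$. It follows that $X^G$ and $(\cB\otimes X)^G\cong\cA_{2n}^G$ are finitely generated over $(Z_\cB\otimes Z)^G$. This ring acts compatibly on the cycles and boundaries in degrees $0$ and $1$. An element of $Z_\cB\cap I$ acts on the bar complex by a null-homotopic map, the homotopy being insertion of that element. This homotopy is linear and equivariant in the element. So $((Z_\cB\cap I)\otimes Z)^G$ kills the homology, which gives both assertions.
\end{proof}

A semisimple representation of $\pi_1(H)$ at which all these functions vanish factors through $\pi_1(E_K)$. So the two homology modules are supported on the character variety of $K$.

\subsection{Ruling out torsion in $\Sk(E_K)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $S=\Sk(E_K)$. For a domain $O$ over $R$, the group $\Tor_1^R(S,O)$ is the quotient of the $1$-cycles of $P^G\otimes O$ by the reductions of $1$-cycles of $P^G$. By Lemmas \ref{lem:pres} and \ref{lem:key},
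\begin{equation}\label{eq:tor}
\Tor_1^R(S,k)=0
\end{equation}
for every field $k$ in which $q$ is a root of unity.

Let $\Phi$ be a cyclotomic polynomial, let $O=R/(\Phi)$, and let $L=H_1(P^G\otimes O)/\sigma(W^G\otimes O)$. Take a maximal ideal $\mathfrak{p}\subset O$ and a $1$-cycle $y$ over $O$. By Lemma \ref{lem:key}, after subtracting a boundary and an element of $\sigma(W^G\otimes O)$, we may assume $y\in\mathfrak{p}(P_1^G\otimes O)$. The module of $1$-chains modulo $1$-cycles embeds in $P_0^G\otimes O$, so it is flat over the Dedekind ring $O$. Hence $y$ lies in $\mathfrak{p}$ times the cycles.

Thus $L=\mathfrak{p}L$ for every $\mathfrak{p}$. By Lemma \ref{lem:finite}, $L$ is finitely generated over $Z^G$, and each maximal ideal of $Z^G$ contains some $\mathfrak{p}$. So $L=0$. Therefore $\Tor_1^R(S,O)=0$, which says that $\Phi$ is injective on $S$.

Now let $\lambda x=0$ with $x\in S$ and $0\ne\lambda\in R$. By injectivity we may assume $\Phi\nmid\lambda$. The group $\Tor_1^O(S/\Phi S,O/\mathfrak{p})$ is a quotient of $\Tor_1^R(S,O/\mathfrak{p})=0$, so $S/\Phi S$ is torsion-free over $O$. Hence $x=\Phi x'$ for some $x'$, and $x'$ is again torsion. Finally, $q^n-1$ is a product of cyclotomic polynomials.
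\end{proof}

\section{Proving Lemma \ref{lem:key} using $\SL(k)$-representations}

From now on all objects are taken over the field $k$ of Lemma \ref{lem:key}. Its characteristic does not divide $N$.

\subsection{Preliminary}\label{sec:prelim}

For $N>1$, let $\fu$ be the small quantum group, the quotient of $U_q(\mathfrak{sl}_2)$ by $\mathsf{E}^N$, $\mathsf{F}^N$ and $\mathsf{K}^N-1$. For $N=1$, let $\fu=k$. For a $G$-module $F$, the invariants $F^\fu$ form a $\PGL$-module, and $F^G=(F^\fu)^{\PGL}$.

The algebra $\fu$ has a two-sided integral $\varpi$ of weight $0$. It induces a map from the coinvariants $F_\fu$ to $F^\fu$, which is bijective when $F$ is projective. For $N>1$, the relations $\mathsf{K}^N=1$ and $\mathsf{KE}=q^2\mathsf{EK}$, $\mathsf{KF}=q^{-2}\mathsf{FK}$ show that the augmentation ideal of $\fu$ equals its square. So for every $N$,
\begin{equation}\label{eq:perfect}
H_1(\fu,k)=0.
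\end{equation}

If $F$ carries compatible actions of $G$ and of a Frobenius center, its annihilator is a $G$-submodule of that center. Hence {\it the support of a finitely generated such $F$ is invariant under conjugation}.

Let $\bT\subset\PGL$ be the diagonal torus, and let $\gamma$ be a based arc. Over the open set $\tr(\gamma)\ne\pm2$, adjoin an eigenvalue $\lambda$ of $\gamma$. This is an \'etale extension of the ring of invariants. After it, the representation space becomes $\PGL\times^{\bT}\cV$, where the {\it slice} $\cV$ is defined by $\rho(\gamma)={\rm diag}(\lambda,\lambda^{-1})$. For an equivariant sheaf $F$, the module $F^{\PGL}$ becomes $(F|_\cV)^\bT$, the weight zero part of $F|_\cV$. In particular, taking $\PGL$-invariants is exact over this open set.

Call a character {\it central} if it comes from a representation into $\{\pm\mathbf{e}\}$. At a non-central representation of $\pi_1(E_K)$, all meridians are non-scalar.

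\begin{lem}\label{lem:arc}
For each non-central $\chi\in\cX_k(K)$ there is a simple arc $\gamma$ in $D_{2n}$ with $\chi(\gamma)\ne\pm2$. If $\chi$ is reducible, any meridian will do.
\end{lem}

\begin{proof}
A reducible character with $\mathsf{t}=\pm2$ is central. So suppose $\chi=\chi_\rho$ is irreducible and $\mathsf{t}=\pm2$. Among the images of the meridians of the lower bridges, there are two, $\mathbf{y}$ and $\mathbf{y}'$, with no common eigenvector. Both $\mathbf{y}\mathbf{y}'$ and $\mathbf{y}(\mathbf{y}')^{-1}$ are holonomies of simple arcs, since the two ends of a bridge give inverse matrices.

Their traces $s,s'$ satisfy $s+s'=4$, and $(s-2)^2=\tr[\mathbf{y},\mathbf{y}']-2\ne0$. So $s,s'\ne2$. If $s=s'=-2$, then the characteristic is $2$ and $s=2$, which is a contradiction.
\end{proof}

\subsection{The complex $P$ at non-central representations}

Let $\cY$ be the scheme of tuples $(\mathbf{x}_i,t_i)_{1\le i\le2n}$ with $\mathbf{x}_i\in\SL$ and $\tr(\mathbf{x}_i)=\phi(t_i)$. Its coordinate ring acts centrally on $\cA$. Let $\cY_+\subset\cY$ be defined by
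$$\mathbf{x}_{2j-1}\mathbf{x}_{2j}=\mathbf{e},\qquad t_{2j-1}=t_{2j}\qquad(1\le j\le n),$$
and let $\fa_+$ be its ideal. Define $\cY_-$ and $\fa_-$ from the lower bridges in the same way. Then $\fa_\pm$ maps into $J_\pm$. As $K$ is connected, $\cR:=\cY_+\cap\cY_-$ is the scheme of pairs $(\rho,t)$, where $\rho$ is a representation of $\pi_1(E_K)$ and $\mathsf{t}(\rho)=\phi(t)$.

Where all $\mathbf{x}_i$ are non-scalar, the map $(t_i):\cY\to\mathbb{A}^{2n}$ is smooth. There $\cY$ is smooth of dimension $6n$, and $\cY_\pm$ are smooth of dimension $3n$.

Since $\cA$ is free over $\cB$,
$$Q:=H_0(P)=\cA/(J_++J_-),\qquad H_1(P)=(J_+\cap J_-)/J_+J_-.$$
Multiplication in $\cA$ gives an equivariant map
$$\theta:\frac{\fa_+\cap\fa_-}{\fa_+\fa_-}\otimes_{k[\cY]}Q\longrightarrow H_1(P).$$

\begin{lem}\label{lem:line}
The algebra $\fu$ acts trivially on $Q$. On the non-central part of $\cR$, the sheaf $Q$ is invertible and $\theta$ is bijective. At a non-central diagonal representation, the fiber of $Q$ has weight $0$.
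\end{lem}

\begin{proof}
The element $\iota_\partial(a)-1$ lies in both $J_+$ and $J_-$. By (A3), the weights of $Q$ are therefore multiples of $N$. For $N>1$ this forces $\mathsf{E}$, $\mathsf{F}$ and $\mathsf{K}-1$ to act as zero. So $Q$ is a $\PGL$-equivariant sheaf on $\cR$.

It now suffices to prove the second assertion at one point of each non-central conjugation orbit. The quasi-$R$-matrix applies only one of $\mathsf{E},\mathsf{F}$ to the later tensor factor. Exchanging the names $b,c$ for this proof if necessary, assume that this operator kills $c$. Let $c_i$ be the copy of $c$ at the $i$-th hole. Let $a_j$ be the image of $a$ under the arc enclosing the first $j$ holes. The choice of $c$ and (A3) give
\begin{gather*}
c_ic_j=q^{\pm2}c_jc_i\quad(i\ne j),\qquad a_ia_j=a_ja_i,\\
a_jc_i=q^{\pm2}c_ia_j\quad(i\le j),\qquad a_jc_i=c_ia_j\quad(i>j).
\end{gather*}
As powers of $q^2$, these commutators form a skew matrix of determinant $1$: its block on the $a_j$ vanishes, and its mixed block is triangular with diagonal entries $\pm1$.

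Up to units, $c_i^N$ is an off-diagonal entry of $\mathbf{x}_i$, and $a_j^N$ is a diagonal entry of $\mathbf{x}_1\cdots\mathbf{x}_j$. At a generic point of the orbit, all of them are nonzero. There the $c_i$ and $a_j$ generate a matrix algebra of dimension $N^{4n}$ in the fiber of $\cA$.

On the other hand, (\ref{eq:B}) shows that $B[c^{-1}]$ is free of rank $N^2$ over $k[t,a^N,c^{\pm N}]$. So $\cA$ is locally free of rank $N^{4n}$ at our point, and hence is an Azumaya algebra of degree $N^{2n}$ there. The same basis shows that, at a generic point of the orbit, $\cA/J_+$ and $X$ are locally free of rank $N^{2n}$ on $\cY_+$ and $\cY_-$ respectively.

\'Etale locally we may thus write
$$\cA={\rm End}(V),\qquad \cA/J_+\cong V^*\otimes k[\cY_+],\qquad X\cong V\otimes k[\cY_-].$$
Morita equivalence identifies $\Tor_i^{\cA}(\cA/J_+,X)$ with $\Tor_i^{k[\cY]}(k[\cY_+],k[\cY_-])$. For $i=0,1$ this is the second assertion.

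The non-central diagonal points of $\cR$ are parameterized by $m\in k^\times$ with $m^{2N}\ne1$. Here $t=-m-m^{-1}$, and the meridian is $q^N{\rm diag}(m^N,m^{-N})$. The weight of $Q$ is constant on this connected curve. The Weyl element sends $m$ to $m^{-1}$ and negates the weight, so the weight is $0$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\gamma$ be a simple arc, and let $\rho\in{\rm Spec}\,Z$ be a point at which $\rho(\gamma)$ is diagonal with distinct eigenvalues. Then the localization $X_\rho$ is projective over $\fu$, and so is its tensor product with any $\fu$-module.
\end{lem}

\begin{proof}
Assume $N>1$. By (\ref{eq:B}), $B[a^{-1}]$ is $U_q(\mathfrak{sl}_2)$ with $\mathsf{K}=a^{\mp1}$, and the action of $\fu$ is the adjoint action \cite{Maj95}. The fiber of $B$ at $\rho(\gamma)$ is defined by $\mathsf{E}^N=\mathsf{F}^N=0$ and $\mathsf{K}^N=\lambda$, with $\lambda^2\ne1$. It is the product of the algebras ${\rm End}(V)$, where $V$ runs over $N$ simple baby Verma modules.

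Both $\mathsf{E}$ and $\mathsf{F}$ act on $V$ as regular nilpotents. So ${\rm End}(V)$ is generated over $\fu$ by the tensor product of a highest vector of $V$ and a lowest vector of $V^*$. It has dimension $N^2$, so it is induced from the semisimple subalgebra $k[\mathsf{K}]$, and is projective.

Hence $1=\varpi\cdot y$ for some $y$ in the fiber. Lift $y$ to the localization $B_{\rho(\gamma)}$. Then $\varpi\cdot y$ is invertible and $\fu$-invariant, so after multiplying $y$ by its inverse we have $\varpi\cdot y=1$. Thus the unit $k\to B_{\rho(\gamma)}$ factors through the regular module $\fu$. Since $B$ acts on $X$ through $\iota_\gamma$, the identity of $X_\rho$ factors through the free module $\fu\otimes X_\rho$.
\end{proof}

\subsection{Syzygies of the representation scheme}

Let $\mathfrak{e}\subset\fa_+\cap\fa_-$ be the ideal generated by $z$ and the entries of $\mathbf{w}-\mathbf{e}$, where $\mathbf{w}=\mathbf{x}_1\cdots\mathbf{x}_{2n}$. Put
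$$\cH=(\fa_+\cap\fa_-)/(\fa_+\fa_-+\mathfrak{e}).$$

\begin{lem}\label{lem:classical}
{\rm(i)} At an irreducible point of $\cR$, the sheaf $\cH$ vanishes, and $\cR$ is Cohen--Macaulay of dimension $4$.

{\rm(ii)} Let $\cV$ be the slice for a meridian, and let $\xi\in\cR\cap\cV$ be a diagonal point. Then $(\cH|_\cV)^\bT$ vanishes at $\xi$. If $\mathsf{t}$ has finite fibers, then $t-t(\xi)$ is not a zero divisor in $k[\cR\cap\cV]^\bT$ at $\xi$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:smooth}
(\mathbf{w},t_1,\ldots,t_{2n}):\cY\to\SL\times\mathbb{A}^{2n}\ \text{ is smooth at non-abelian points of }\cR.
\end{equation}
With the $t_i$ fixed, the image of the differential of $\mathbf{w}$ is spanned by the matrices
$${\rm Ad}(\mathbf{x}_1\cdots\mathbf{x}_{i-1})(\eta-\mathbf{x}_i\eta\mathbf{x}_i^{-1}),\qquad \eta\in\mathfrak{gl}_2.$$
A matrix is orthogonal to all of them for the trace form exactly when it commutes with every $\mathbf{x}_i$. At a non-abelian point it is then scalar. The scalars are the annihilator of $\mathfrak{sl}_2$ in every characteristic, so (\ref{eq:smooth}) follows.

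(i) By (\ref{eq:smooth}), $\mathfrak{e}$ defines a smooth scheme of dimension $6n-4$ that contains $\cY_+$ and $\cY_-$. Their intersection has dimension at most $3+\dim\cX_k(K)\le4$, so it is proper. A proper intersection of smooth subschemes of a smooth scheme is Cohen--Macaulay, and its higher Tor groups vanish. The vanishing of $\Tor_1$ says that $\cH=0$.

(ii) We restrict everything to $\cV$ and complete the ring of $\bT$-invariants at $\xi$. Put $\nu=n-1$.

{\it Step 1: reduction to a Koszul complex.} Since $\phi(t)\ne\pm2$ at $\xi$, we have $\phi'(t)\ne0$. Comparing differentials shows that $\fa_+$ is generated by the regular sequence formed by
\begin{itemize}
\item $z$ and the two off-diagonal entries of $\mathbf{w}$;
\item $t_{2j-1}-t_{2j}$ for $1\le j\le\nu$;
\item the off-diagonal entries of $\mathbf{x}_{2j-1}\mathbf{x}_{2j}$ for $1\le j\le\nu$.
\end{itemize}
The first three functions vanish on $\cY_-$. Since $K$ is a knot, the next $\nu$ functions cut $\cY_-\cap\cV$ transversally. The result is smooth, with coordinates $s=t-t(\xi)$ of weight $0$, $\beta_1,\ldots,\beta_\nu$ of weight $1$, and $\kappa_1,\ldots,\kappa_\nu$ of weight $-1$. The $\beta_i,\kappa_i$ are the off-diagonal entries of the remaining lower meridians.

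Let $\cK$ be the Koszul complex of the last $2\nu$ functions on this smooth scheme. It has $\nu$ generators of weight $1$ and $\nu$ of weight $-1$. Then $H_0(\cK)=k[\cR\cap\cV]$. Moreover $(\fa_+\cap\fa_-)/\fa_+\fa_-$ is the direct sum of $H_1(\cK)$ and three copies of $H_0(\cK)$, spanned by the first three functions.

Write a diagonal entry of $\mathbf{w}-\mathbf{e}$ as a homogeneous combination of all the listed generators. The coefficients of the last $2\nu$ give a cycle $\omega\in\cK_1$ of weight $0$, and
$$\cH|_\cV=H_1(\cK)/\omega H_0(\cK).$$
By (\ref{eq:smooth}), $\omega$ does not vanish at any non-abelian point of $\cR\cap\cV$. Here we use that $d\mathbf{w}$ is zero along conjugation orbits, so that (\ref{eq:smooth}) holds on the slice as well.

The ring $H_0(\cK)^\bT$ has dimension at most $1$. So for generic constants $\alpha_{ij}$, the function $h=s+\sum\alpha_{ij}\beta_i\kappa_j$ cuts out only the closed point. If $\mathsf{t}$ has finite fibers, take $h=s$. Let $\overline{\cK}=\cK/h\cK$, a Koszul complex in the variables $\beta,\kappa$. We will prove
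\begin{equation}\label{eq:omega}
H_1(\overline{\cK})^\bT=\omega H_0(\overline{\cK})^\bT.
\end{equation}
Granting this, consider the exact sequence
$$0\to H_1(\cK)^\bT/h\to H_1(\overline{\cK})^\bT\to\ker\big(h\text{ on }H_0(\cK)^\bT\big)\to0.$$
By (\ref{eq:omega}), $\omega H_0(\cK)^\bT$ maps onto the middle term. So $h$ is injective on $H_0(\cK)^\bT$, and $H_1(\cK)^\bT=\omega H_0(\cK)^\bT$ by Nakayama's lemma. This is (ii).

{\it Step 2: weights.} In the rest of the proof, all homology groups are taken in weight $0$. The homology of $\overline{\cK}$ is supported on $\{\beta=0\}\cup\{\kappa=0\}$.

The local cohomology of the coordinate ring along $\{\kappa=0\}$ lies in cohomological degree $\nu$. It is spanned by the monomials $\beta^u\kappa^{-v}$ with all $u_i\ge0$ and $v_i\ge1$, and these have weight at least $\nu$. The exterior monomials in the Koszul generators have weight at least $-\nu$, with equality only for one monomial, of degree $\nu$. So the weight zero part of $R\Gamma_{\kappa=0}\overline{\cK}$ is concentrated in degree $0$. The same holds along $\{\beta=0\}$.

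Local cohomology at the origin lies in cohomological degree $2\nu$, which is the length of $\overline{\cK}$. So $R\Gamma_{\beta=\kappa=0}\overline{\cK}$ lies in degrees $\le0$. The Mayer--Vietoris sequence now gives $H_i(\overline{\cK})=0$ for $i\ge2$.

Let $U$ be the open set where $\kappa\ne0$ and $\omega\ne0$. It contains every point of the support with $\kappa\ne0$, because such a point is non-abelian. Write $H_i(U,-)$ for hypercohomology in degree $-i$. The localization triangle for $\{\kappa=0\}$ shows that $H_i(U,\overline{\cK})=0$ for $i\ne0,1$. It also shows that
\begin{equation}\label{eq:restrict}
H_0(\overline{\cK})\twoheadrightarrow H_0(U,\overline{\cK}),\qquad H_1(\overline{\cK})\hookrightarrow H_1(U,\overline{\cK}).
\end{equation}

{\it Step 3: multiplication by $\omega$.} Let $\cK'=\overline{\cK}/\omega\overline{\cK}$. As $\omega$ is nowhere zero on $U$, there is an exact sequence of complexes
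$$0\to\cK'[1]\xrightarrow{\ \omega\ }\overline{\cK}\to\cK'\to0\qquad\text{on }U.$$
Only finitely many groups $H_j(U,\cK')$ are nonzero. The highest one injects into $H_{j+1}(U,\overline{\cK})$, so its degree is at most $0$. The lowest one is a quotient of $H_j(U,\overline{\cK})$, so its degree is at least $0$.

Hence only $H_0(U,\cK')$ can be nonzero, and $\omega:H_0(U,\overline{\cK})\to H_1(U,\overline{\cK})$ is onto. Together with (\ref{eq:restrict}), this proves (\ref{eq:omega}).
\end{proof}

\subsection{Central characters}

Lemma \ref{lem:arc} has no analogue at a central character, so we use the smaller complex $P'$ instead. By Lemma \ref{lem:pres}, $H_0((P')^G)=\Sk(E_K;k)$.

\begin{lem}\label{lem:central}
Let $\chi$ be a central character. Then $H_1((P')^G)_\chi=0$, and $\mathsf{t}-\mathsf{t}(\chi)$ is injective on $\Sk(E_K;k)_\chi$.
\end{lem}

\begin{proof}
{\it Step 1: a finite resolution.} Let $\mathbb{B}$ be the quantum Borel subgroup that preserves the line $kc\subset B$. Consider the right $B$-modules
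$$M=B/cB,\qquad M_\mu=B/(cB+(a-\mu)B)\quad(\mu\in k^\times).$$
By (\ref{eq:B}), $M\cong k[a^{\pm1}]\otimes k[b]$, with $t$ acting at degree $0$ in $b$ as dictated by $g(a)=0$, and $M_\mu\cong k[b]$. Left multiplications give exact sequences, of Bernstein--Gelfand--Gelfand type,
\begin{gather*}
0\to B\xrightarrow{\ c\ }B\to M\to0,\qquad 0\to M\xrightarrow{\,a-\mu\,}M\to M_\mu\to0,\\
0\to M_{q^2}\xrightarrow{\ b\ }M_1\to k\to0.
\end{gather*}
The last map $b$ is well defined because $b(a-q^2)=q^2(a-1)b$, and because $bc$ vanishes in $M_1$.

These sequences are $\mathbb{B}$-equivariant once their first terms are twisted by a weight. Indeed, $a$ is $\mathbb{B}$-invariant modulo $kc$. Also $b$ is a $\mathbb{B}$-eigenvector modulo the span of $c$ and of the combinations of $a,t$ killed by $\varepsilon$, and this span vanishes in $M_1$.

Apply these sequences to the $n-1$ factors of $\cB'$ in turn. This is possible because the quotient of $\cB'$ by the counits of its first $j$ factors is free over the next factor. We obtain two conclusions.

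(a) The right $\cB'$-module $k$ is built from weight twists of $\cB'$ by finitely many $\mathbb{B}$-equivariant short exact sequences.

(b) It has a resolution of length $3(n-1)$ by free modules of finite rank.

{\it Step 2: the homology of $P'$.} Let $\rho_0$ be the central representation with character $\chi$. Near $\rho_0$ the elements $a^N$ are invertible, so $X$ is locally free over $Z$. By (b), $H_*(P')$ is there the homology of a complex of finite free $Z$-modules of length $3(n-1)$.

This homology is killed by the ideal of the equations $\rho(r_j)=\mathbf{e}$, $j<n$. Since $H_1(E_K)=\mathbb{Z}$, these $3(n-1)$ equations have independent differentials at $\rho_0$. So near $\rho_0$ they define the smooth threefold of abelian representations.

The acyclicity lemma of Peskine and Szpiro now gives $H_i(P')=0$ near $\rho_0$ for $i>0$. Moreover $Q':=H_0(P')$ is a maximal Cohen--Macaulay module on this threefold, or zero. So $\mathsf{t}-\mathsf{t}(\chi)$ is injective on $Q'$ near $\rho_0$.

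The supports of $H_i(P')$ for $i>0$, and of the kernel of $\mathsf{t}-\mathsf{t}(\chi)$ on $Q'$, are closed, invariant under conjugation, and miss $\rho_0$. Invariant functions separate disjoint closed invariant sets. So all these modules vanish after localizing $Z^G$ at $\chi$.

{\it Step 3: invariants.} For a $\mathbb{B}$-equivariant right $\cB'$-module $F$, take the bar complex $F\otimes(I')^{\otimes\bullet}\otimes X$. Apply to it the cochain complex that computes $H^*(\mathbb{B},-)$. The resulting double complex has a direct sum totalization and a product totalization, with a natural map
$${\rm Tot}^{\oplus}(F)\to{\rm Tot}^{\Pi}(F).$$
Both are exact in $F$. If $F$ is a weight twist of $\cB'$, the bar complex is equivariantly homotopy equivalent to a single module, so this map is a quasi-isomorphism. By (a), it is a quasi-isomorphism for $F=k$ too.

Kempf's vanishing theorem \cite{Do98} gives $H^i(\mathbb{B},\nabla(2j))=0$ for $i>0$, and the $\mathbb{B}$-invariants of a $G$-module are its $G$-invariants. By (A1), ${\rm Tot}^{\oplus}(k)$ therefore computes the homology of $(P')^G$.

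On the other hand, ${\rm Tot}^\Pi$ is unchanged when $P'$ is replaced by a quasi-isomorphic complex, since it is complete for the filtration by cochain degree. By (b), $P'$ is quasi-isomorphic to a bounded complex. We get a $Z^G$-linear spectral sequence with finitely many rows,
$$H^j(\mathbb{B},H_i(P'))\ \Longrightarrow\ H_{i-j}((P')^G).$$
After localizing at $\chi$, only the row $i=0$ survives. Thus $H_1((P')^G)_\chi=0$, and $\Sk(E_K;k)_\chi$ embeds in $Q'_\chi$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key} and discussions}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Both $H_1(P^G)/\sigma(W^G)$ and the kernel of $t-t_0$ on $\Sk(E_K;k)$, for $t_0\in k$, are $Z^G$-modules. By Lemma \ref{lem:finite}, it suffices to show that they vanish at each $\chi\in\cX_k(K)$.

Suppose $\chi$ is central. By Lemma \ref{lem:pres}, $H_1((P')^G)$ maps onto $H_1(P^G)/\sigma(W^G)$. Also $t-t_0$ divides $\mathsf{t}-\phi(t_0)$, which is either a unit at $\chi$ or equal to $\mathsf{t}-\mathsf{t}(\chi)$. So Lemma \ref{lem:central} gives both assertions.

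Suppose $\chi$ is not central. Choose $\gamma$ as in Lemma \ref{lem:arc}, taking a meridian if $\chi$ is reducible, and let $\cV$ be its slice. Let $Z_\partial\subset I_\partial$ be the augmentation ideal of the Frobenius center of $\iota_\partial(B)$, and put
$$W_0=(Z_\partial\otimes X)\oplus X\subset W.$$
The elements of $Z_\partial$ are central and lie in $J_-$. So $\sigma(W_0)$ consists of cycles, and its image in $H_1(P)$ is the image of $\mathfrak{e}\otimes Q$ under $\theta$. By Lemma \ref{lem:line}, along $\cV$ we have
\begin{equation}\label{eq:H1}
H_1(P)/\sigma(W_0)\cong\cH\otimes Q.
\end{equation}

By Section \ref{sec:prelim}, after an \'etale extension near $\chi$, the module $H_1(P^G)/\sigma(W_0^G)$ becomes the weight zero part of
$$\big(H_1(P^\fu)/\sigma(W_0^\fu)\big)|_\cV.$$
By Lemma \ref{lem:proj}, the $P_i$ and $W_0$ are projective over $\fu$ at every point of $\cV$. So the integral $\varpi$ allows us to replace $\fu$-invariants by coinvariants, preserving weights.

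For a complex of projective $\fu$-modules there is an exact sequence
$$H_1(P)\to H_1(P_\fu)\to H_1(\fu,Q).$$
Its last term is zero, by (\ref{eq:perfect}) and the triviality of the action on $Q$. With (\ref{eq:H1}), this shows that our module is a quotient of $((\cH\otimes Q)|_\cV)^\bT$.

If $\chi$ is irreducible, this vanishes at $\chi$ by Lemma \ref{lem:classical} (i). If $\chi$ is reducible, then $Q$ is generated at each diagonal point over $\chi$ by a section of weight $0$, by Lemma \ref{lem:line}. So it vanishes by Lemma \ref{lem:classical} (ii). This proves (i).

In degree $0$, the same argument identifies $\Sk(E_K;k)$ near $\chi$, after the \'etale extension, with $(Q|_\cV)^\bT$. Assume $\mathsf{t}$ has finite fibers. If $\chi$ is reducible, $(Q|_\cV)^\bT$ is locally isomorphic to $k[\cR\cap\cV]^\bT$, and Lemma \ref{lem:classical} (ii) applies. If $\chi$ is irreducible, then $\cR$ is Cohen--Macaulay of dimension $4$ and the fibers of $t$ have dimension $3$. So $t-t_0$ is injective on $Q$, hence on $Q|_\cV$ and on its weight zero part. This proves (ii).
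\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\rho:\pi_1(E_K)\to\SL(\mathbb{F})$ be a representation over a finitely generated field of any characteristic. We claim that all its traces are integral over the image of $\mathbb{Z}[\mathsf{t}]$. This is clear for the unknot.

Otherwise, if the claim fails, some discrete valuation of $\mathbb{F}$ is non-negative on $\mathbb{Z}[\mathsf{t}]$ and negative on another trace. Then $\pi_1(E_K)$ acts on the Bruhat--Tits tree with no fixed vertex, while the meridian fixes one. By \cite[Chapter 1]{CGLS}, $E_K$ contains an essential surface that is closed or has meridional boundary. For a knot in $S^3$, the second case also yields a closed essential surface, by \cite[Theorem 2.0.3]{CGLS}. This contradicts smallness, and proves the claim.

Hence $\mathsf{t}:\cX_k(K)\to k$ is finite for every $k$, so Theorem \ref{thm:main} and both parts of Lemma \ref{lem:key} apply. Write $S=\Sk(E_K)$. The claim and Lemma \ref{lem:finite} show that $S/\Phi S$ is finitely generated over $R[t]$ for each cyclotomic polynomial $\Phi$. Therefore so is $S/fS$.

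Let $\mathfrak{m}\subset R[t]$ be a maximal ideal. Its residue field is finite, so $q$ is a root of unity in an algebraic closure $k$ of that field. Let $t_0\in k$ be the image of $t$. In the exact sequence
$$\Tor_1^R(S,k)\to\Tor_1^{R[t]}(S,k)\to\ker\big(t-t_0\text{ on }\Sk(E_K;k)\big),$$
the outer terms vanish, by (\ref{eq:tor}) and Lemma \ref{lem:key} (ii). So $\Tor_1^{R[t]}(S,R[t]/\mathfrak{m})=0$.

By the local criterion for flatness, $S/fS$ is projective over $R[t]/(f)$. The loci $\Phi_l=0$ and $\Phi_{lp}=0$ meet for every $l\ge1$ and every prime $p$. So the rank is a constant $d$, independent of $f$. This proves (i).

If $S$ is finitely generated, the same criterion makes it projective over $\mathbb{Z}[q^{\pm\frac12},t]$. It is then free by Swan's theorem \cite{Sw78}. This proves (ii).
\end{proof}

Setting $q^{\frac12}=-1$ identifies $d$. It is the degree of $\mathsf{t}$ on the complex character scheme, with the abelian component included and multiplicities counted.

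\begin{rmk}
\rm Taking $k=\mathbb{C}$ in Lemma \ref{lem:key} shows that $\Sk(E_K)\otimes\mathbb{Q}$ has no cyclotomic torsion whenever $\dim\cX_{\mathbb{C}}(K)=1$. The dimension hypothesis is close to necessary, by the following argument from \cite{BD24}.

Suppose $\mathsf{t}$ is non-constant on a component of dimension at least $2$. Choose a knot $\gamma\subset E_K$ whose trace is algebraically independent of $\mathsf{t}$ on that component. By \cite[Theorem 1.2]{BD25}, $\Sk(E_K)$ has finite rank over $R[t]$. So the parallels of $\gamma$ satisfy a nontrivial $R[t]$-linear relation. Dividing its coefficients by the largest possible power of $q^{\frac12}+1$ leaves an element that is nonzero at $q^{\frac12}=-1$ and is killed by that power.

Thus, for a knot on whose components $\mathsf{t}$ is non-constant, $\Sk(E_K)\otimes\mathbb{Q}$ has cyclotomic torsion if and only if $\dim\cX_{\mathbb{C}}(K)\ge2$.
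\end{rmk}

\begin{thebibliography}{99}

\bibitem{AF17} N. Abdiel and C. Frohman, The localized skein algebra is Frobenius, Algebr. Geom. Topol. 17 (2017).

\bibitem{BD24} G. Belletti and R. Detcherry, On torsion in the Kauffman bracket skein module of $3$-manifolds, arXiv:2406.17454.

\bibitem{BD25} G. Belletti and R. Detcherry, An effective proof of finiteness for Kauffman bracket skein modules, arXiv:2507.02589.

\bibitem{BL22} W. Bloomquist and T. T. Q. L\^e, The Chebyshev--Frobenius homomorphism for stated skein modules of $3$-manifolds, arXiv:2011.02130.

\bibitem{BW16} F. Bonahon and H. Wong, Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations, Invent. Math. 204 (2016).

\bibitem{Ch23} H. Chen, Torsion in Kauffman bracket skein module of a $4$-strand Montesinos knot exterior, arXiv:2311.01177.

\bibitem{CL22} F. Costantino and T. T. Q. L\^e, Stated skein algebras of surfaces, J. Eur. Math. Soc. 24 (2022).

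\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, Dehn surgery on knots, Ann. of Math. 125 (1987).

\bibitem{De26} R. Detcherry, Lower bounds for the dimension of Kauffman bracket skein modules by reduction modulo primes, arXiv:2612.22281.

\bibitem{DKS} R. Detcherry, E. Kalfagianni and A. S. Sikora, Kauffman bracket skein modules of small $3$-manifolds, arXiv:2305.16188.

\bibitem{Do98} S. Donkin, The $q$-Schur algebra, London Math. Soc. Lecture Note Ser. 253, Cambridge Univ. Press, 1998.

\bibitem{FKL} C. Frohman, J. Kania-Bartoszy\'nska and T. T. Q. L\^e, Sliced skein algebras and geometric Kauffman bracket, Adv. Math. (2025).

\bibitem{GaJS} I. Ganev, D. Jordan and P. Safronov, The quantum Frobenius for character varieties and multiplicative quiver varieties, J. Eur. Math. Soc. (2025).

\bibitem{GuJS} S. Gunningham, D. Jordan and P. Safronov, The finiteness conjecture for skein modules, Invent. Math. 232 (2023).

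\bibitem{Ki97} R. Kirby (ed.), Problems in low-dimensional topology, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{KM22} J. Korinman and J. Murakami, Relating quantum character varieties and skein modules, arXiv:2211.04252.

\bibitem{Le06} T. T. Q. L\^e, The colored Jones polynomial and the A-polynomial of knots, Adv. Math. 207 (2006).

\bibitem{Le18} T. T. Q. L\^e, Triangular decomposition of skein algebras, Quantum Topol. 9 (2018).

\bibitem{LY22} T. T. Q. L\^e and T. Yu, Quantum traces and embeddings of stated skein algebras into quantum tori, Selecta Math. 28 (2022).

\bibitem{Maj95} S. Majid, Foundations of quantum group theory, Cambridge Univ. Press, 1995.

\bibitem{Ma10} J. March\'e, The skein module of torus knots, Quantum Topol. 1 (2010).

\bibitem{Oe84} U. Oertel, Closed incompressible surfaces in complements of star links, Pacific J. Math. 111 (1984).

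\bibitem{Pr99} J. H. Przytycki, Fundamentals of Kauffman bracket skein modules, Kobe J. Math. 16 (1999).

\bibitem{PS00} J. H. Przytycki and A. S. Sikora, On skein algebras and $Sl_2(\mathbb{C})$-character varieties, Topology 39 (2000).

\bibitem{Se77} C. S. Seshadri, Geometric reductivity over arbitrary base, Adv. Math. 26 (1977).

\bibitem{Sw78} R. G. Swan, Projective modules over Laurent polynomial rings, Trans. Amer. Math. Soc. 237 (1978).

\bibitem{VdB} M. Van den Bergh, Cohen--Macaulayness of modules of covariants, Invent. Math. 106 (1991).

\end{thebibliography}

\end{document}
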